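# MATTER TIME AND THE ENERGY CONDITIONS IN CANONICAL GRAVITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

Imposing coordinate conditions in the gravitational action creates a reference fluid, whose fields can serve as time and space variables. In the known examples that supply all four variables, evolution does not respect the fluid's energy conditions. Anderson's review of the Problem of Time asks whether this is an accident or a theorem. I show that it is a theorem for regular analytic coordinate conditions.

I) Unless the fluid behaves at short wavelengths as a finite mixture of dusts, arbitrarily small initial stresses produce arbitrarily negative null energy in an arbitrarily short time.

II) With four reference fields, each of the null, weak, strong and dominant energy conditions is lost in evolution whenever it can be satisfied strictly.

III) These results hold for test fluids of any derivative order. For algebraic and quasilinear first-order conditions, the loss also occurs in exact solutions of Einstein's equations.

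IV) Among algebraic conditions on four fields, exactly one family preserves some stronger convex energy condition: four independent eikonal equations.

**PACS numbers** 04.60.Ds, 04.20.Fy, 04.20.Cv

## 1 Introduction to the Energy Condition Problem

### 1.1 Matter time

The Hamiltonian constraint of general relativity (GR) is quadratic in the momenta, so its quantization gives a frozen equation. Matter Time Approaches [1, 2] adjoin fields $X^K$ whose momenta allow the constraints to be written as

$$P_K+h_K(X;\gamma,\pi]=0 .\tag{1}$$

Here $(\gamma,\pi)$ are the spatial metric and its momentum. Formal quantization of (1) gives a Schrödinger equation.

Kuchař and Torre [3, 4] obtain such fields by adding coordinate conditions to the action with Lagrange multipliers and then restoring covariance. The multipliers gravitate as a *reference fluid*. If this is to count as matter, it should obey an energy condition. If that condition is to be imposed alongside the constraints, it must survive deformations of the spatial hypersurface.

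### 1.2 Earlier work

For Gaussian coordinates the fluid is heat-conducting dust. Its energy conditions do not form a first-class system with the constraints, although they do if only the time condition is imposed [3]. Harmonic coordinates [4] and constant mean curvature slicing [5] also define reference fluids. Anderson [1, Problem 2.6-2] records the conflict between time and the energy conditions for the Gaussian and harmonic examples. He asks whether it holds for all gauges and matter fields, or for some wide class of them.

The later work that I know of treats particular models. Timelike dust [6] keeps its energy positive, at the price of a super-Hamiltonian nonlinear in the momenta. Null dust [7] supplies no time, though two crossing streams do in spherical symmetry [8]. Giesel and Thiemann [9] collect several models into one family. The Gaussian difficulty recurs in semiclassical work [10] and in theories with relaxed constraints [11, 12]. None of these gives a result for general coordinate conditions.

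### 1.3 Outline and methods

Sec 2 sets up the general reference fluid. Results I) to IV) are Theorems 1 to 4, in Secs 3 to 6. Appendix A gives examples.

Sec 3 is related to Brenner's theorem that first-order systems are bounded in $L^p$, $p\ne2$, only when their coefficients commute [13]. It represents an $L^\infty$ estimate by a measure, as in [14]. Sec 4 adapts the invariant-region reasoning of [15]. The versions needed here are proved in full.

I use the Cauchy–Kovalevskaya (CK) theorem in the following form. Suppose an analytic system is solved for $\partial_t^{n_j}\phi_j$, and its right-hand sides contain derivatives of each $\phi_j$ only of total order $\le n_j$ and $t$-order $<n_j$. Then analytic Cauchy data determine a unique local analytic solution, which depends analytically on parameters.

## 2 Reference Fluids

### 2.1 Field equations

Spacetime is four-dimensional, with signature $(-+++)$. All considerations are local.

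**Reference Fluid Postulate.** There are $m\le4$ scalar fields $X^K$ with independent gradients, and $m$ conditions $F^I=0$. Each $F^I$ is an analytic scalar, built covariantly from derivatives of $g$ of order $\le r_I$ and derivatives of $X$ of order $\le r_I+1$. The fluid action is

$$S=\tfrac12\int\lambda_IF^I\sqrt{-g}\;d^4x .\tag{2}$$

The case $m=4$ supplies all the embedding variables, and $m=1$ can supply a time alone. A condition with $r_I=0$ is called *algebraic*.

A *background* is an analytic pair $(g,X)$ with $F=0$. Let $\mathcal A$ and $\mathcal B$ be the linearizations of $F$ with respect to $g$ and $X$, and let a star denote the formal adjoint. The remaining fluid equation and the stress tensor are

$$\mathcal B^*\lambda=0,\qquad T=\mathcal A^*\lambda .\tag{3}$$

An analytic solution of (3) on a fixed background is a *test solution*. Test solutions form a vector space, and I often denote one by its $T$.

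Covariance gives, for every vector field $w$,

$$\mathcal A(\mathcal L_wg)+\mathcal B(w(X))=0,\qquad w(X)^K:=w^a\partial_aX^K.\tag{4}$$

Hence $2\nabla_aT^{ab}=(\mathcal B^*\lambda)_K\nabla^bX^K$, so (3) is equivalent to conservation of $T$.

### 2.2 Regularity and dust type

Fix a point $p$. Keep the terms of order $r_I$ in row $I$ of $\mathcal A$, and those of order $r_I+1$ in row $I$ of $\mathcal B$. Replacing $\partial$ by a covector $\xi$ defines the symbols $A(\xi)$ and $B(\xi)$.

Call $p$ **regular** if the polynomial $\det B(\xi)$ is not identically zero. This says that the conditions determine $X$ from Cauchy data on a generic hypersurface. Hyperbolicity is not assumed.

At a regular point define

$$R(\xi):=-2B(\xi)^{-1}A(\xi).$$

It maps symmetric tensors $h_{ab}$ to $\mathbb R^m$, and is rational and homogeneous of degree $-1$ in $\xi$. It measures how $X$ responds to a short-wave metric perturbation. The leading part of (4) reads

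$$R(\xi)(\xi\odot w)=w(X),\qquad(\xi\odot w)_{ab}:=\xi_{(a}w_{b)} .\tag{5}$$

The fluid is of **dust type** at $p$, with $J$ *streams*, if

$$R(\xi)h=\sum_{\alpha=1}^J\frac{h(u_\alpha,u_\alpha)}{u_\alpha\cdot\xi}\,z_\alpha\tag{6}$$

for pairwise non-parallel causal vectors $u_\alpha$ and nonzero $z_\alpha\in\mathbb R^m$.

In that case (5) gives $w(X)=\sum_\alpha(u_\alpha\cdot w)z_\alpha$. So the $u_\alpha$ span a space containing all the $\nabla X^K$, and

$$J\ge m.\tag{7}$$

Also, each $u_\alpha\cdot\xi$ must divide $\det B(\xi)$.

### 2.3 Matter with linear constraints

The Postulate also covers matter specified directly by its canonical form.

**Proposition 1.** *Let four scalar fields contribute $P_Kn^K$ and $P_K\partial_iX^K$ to the Hamiltonian and momentum constraints. Suppose that $n^K(X,\partial_iX,\gamma_{ij})$ is an analytic spatial scalar, that $(n,\partial_iX)$ is a basis of $\mathbb R^4$, and that the Dirac algebra holds. Then this matter is locally the reference fluid of four regular algebraic conditions.*

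*Proof.* The gravity–matter cross terms cancel in the bracket of two Hamiltonian constraints. Closure therefore requires

$$n^L\frac{\partial n^K}{\partial(\partial_iX^L)}=\gamma^{ij}\partial_jX^K.$$

Let $e_i^K$ be the derivatives of $X^K$ in an orthonormal spatial frame, and put $G=-n\otimes n+\sum_i e_i\otimes e_i$. At fixed $X$, the map from arbitrary bases $(n,e)$ to $G$ is a submersion whose fibres are Lorentz orbits.

The graph of $n(e)$ is tangent to these orbits. For rotations this holds because $n$ is a scalar. For boosts it is the displayed identity. So the 12-dimensional graph is locally the full preimage of a 6-dimensional manifold, given by four equations $F^I(X,G)=0$.

Since this preimage is a graph over $e$, the matrix $\partial F/\partial n$ is invertible. This is regularity. In the action (2) with $G^{KL}=g^{ab}\partial_aX^K\partial_bX^L$, the conditions impose $\dot X=Nn+N^i\partial_iX$, where $N$ and $N^i$ are the lapse and shift. The momenta are invertible linear combinations of the $\lambda_I$. The Legendre transform thus returns the given constraints. ∎

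### 2.4 Energy conditions and their loss

By an **energy condition** I mean an inequality $f(x,T)\ge0$ that implies the null energy condition. The function $f$ is to be locally Lipschitz, and concave and positively homogeneous of degree one in $T$. The condition holds *strictly* if $f>0$.

The four *standard* conditions (null, weak, strong and dominant) take for $f$ the minimum of, respectively,

$$T(l,l),\qquad T(v,v),\qquad(T-\tfrac12g\operatorname{tr}T)(v,v),\qquad T(v,w).$$

Here $l$ is null and $v,w$ are causal, all future-directed and normalized in some frame.

The condition is **lost at $p$** if every neighbourhood of $p$ contains a compact spacelike disc and a point $q$ such that:

- $q$ is interior to the disc's domain of dependence;
- some solution defined near that domain has $f>0$ on the disc and $f<0$ at $q$.

It is lost *to the future* if $q$ lies to the future of the disc. A condition that is lost is not invariant under hypersurface deformations.

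### 2.5 Short-wave solutions

Choose normal coordinates $x=(t,y)$ at a regular point $p$, with $\det B(dt)\ne0$. Absorb signs $(-1)^{r_I}$ into $\lambda_I$. The leading part of (3) is then the constant-coefficient *short-wave system*

$$B(\partial)^{\mathsf T}\lambda=0,\qquad T=A(\partial)^{\mathsf T}\lambda .\tag{8}$$

A solution has *weight $j$* if each $\lambda_I$ is a homogeneous polynomial of degree $r_I+j$. Its $T$ then has degree $j$. Every entire solution is a locally uniform sum of such solutions, by Taylor expansion. Rescaling the $\lambda_I$ shows that $T(sx)$ is a solution whenever $T(x)$ is, for real $s\ne0$.

**Lemma 1.** *If $Q$ is the stress tensor of a short-wave solution of weight $j\ge0$, there is a test solution with $T=Q+O(|x|^{j+1})$.*

*Proof.* Since $B(dt)$ is invertible, (3) can be solved for $\partial_t^{r_I+1}\lambda_I$. Apply CK with the Cauchy data of the polynomial solution.

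The difference between the two solutions has zero Cauchy data, and $\mathcal B^*$ maps it to $O(|x|^j)$. If its lowest nonzero part had weight $\le j$, that part would solve (8) with zero data. This is impossible by uniqueness. ∎

Write $\xi=(\omega,k)$ with $k$ real. Let $a\in\mathbb R^m$, and let $\Gamma$ be a closed contour in the $\omega$-plane avoiding the roots of $\det B$. Then

$$\lambda=-\frac1\pi\oint_\Gamma e^{i\xi\cdot x}\big(B(i\xi)^{\mathsf T}\big)^{-1}a\,d\omega$$

is an entire solution of (8). Its stress tensor is

$$T=\frac1{2\pi i}\oint_\Gamma e^{i\xi\cdot x}R(\xi)^{\mathsf T}a\,d\omega .\tag{9}$$

## 3 Fluids That Are Not of Dust Type

**Theorem 1.** *Suppose the fluid is not of dust type at a regular point $p$, and let $\varepsilon,M>0$. Every neighbourhood of $p$ contains a disc in $\{t=0\}$ and a point $q$ interior to its future domain of dependence, such that some test solution satisfies*

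$$|T|<\varepsilon\ \text{ on the disc},\qquad T(l,l)<-M\ \text{ at }q,$$

*for a null vector $l$ with $l^0=1$.*

By linearity this solution can be added to any other. So no margin of safety in the initial stress tensor protects even the null energy condition.

Let $D$ be the closed unit ball in $\{t=0\}$, and let $T^\circ$ be the traceless part of $T$. Consider the following estimate.

**Boundedness.** For each $0<\tau<1$ there is a constant $C_\tau$ such that every polynomial solution of (8) obeys

$$|T^\circ(\tau,0)|\le C_\tau\sup_D|T| .\tag{10}$$

Secs 3.1 and 3.2 show that (10) forces dust type. Sec 3.3 deduces the theorem.

### 3.1 Boundedness gives finitely many velocities

Assume (10), fix $\tau$, and let $h$ be traceless. The Hahn–Banach and Riesz theorems give a finite tensor-valued measure $\nu_h$ on $D$ with

$$h\cdot T(\tau,0)=\int_D\nu_h(dy)\cdot T(0,y).$$

Choose $\nu_h$ on a basis and extend it linearly in $h$. The identity passes from polynomial solutions to entire ones. By dilation,

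$$h\cdot T(t,0)=\int_D\nu_h(dy)\cdot T(0,ty/\tau)\qquad(t\in\mathbb R).$$

Insert (9), with $\Gamma$ enclosing all the roots. Since $R(\omega,k)=R(dt)/\omega+O(\omega^{-2})$, this solution has $T(0,y)=e^{ik\cdot y}R(dt)^{\mathsf T}a$. Hence

$$\frac1{2\pi i}\oint e^{i\omega t}R(\omega,k)h\,d\omega=\int e^{itk\cdot v}\,\sigma_h(dv).$$

Here $\sigma_h$ is the image of $R(dt)\nu_h$ under $y\mapsto v=y/\tau$. It is a finite $\mathbb R^m$-valued measure supported in $|v|\le1/\tau$, and it does not depend on $k$.

Comparing powers of $t$ gives

$$R(\omega,k)h=\int\frac{\sigma_h(dv)}{\omega-k\cdot v}\tag{11}$$

for large $|\omega|$, and then for all non-real $\omega$ by continuation.

The right side is $O(|\operatorname{Im}\omega|^{-1})$, so the poles of the rational left side are real and simple. A compactly supported measure on a line is determined by its moments. Therefore, for each $k$, the projection of $\sigma_h$ under $v\mapsto k\cdot v$ consists of at most $d:=\deg\det B$ point masses.

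Split $\sigma_h$ into its atoms and its non-atomic part $\sigma'$. For almost every $k$, two things hold.

1. The function $k\cdot v$ separates the atoms, since there are only countably many.
2. The projection of $\sigma'$ has no atoms. Indeed, $|\sigma'|\otimes|\sigma'|$ gives the diagonal measure zero. For $v\ne v'$, the set of $k$ with $k\cdot v=k\cdot v'$ is null. By Fubini's theorem, $\{(v,v'):k\cdot v=k\cdot v'\}$ has product measure zero for almost every $k$.

For such $k$ the projection of $\sigma'$ vanishes, and $\sigma_h$ has at most $d$ atoms. Letting $h$ run over a basis, (11) becomes the rational identity

$$R(\xi)h=\sum_{\alpha=1}^J\frac{W_\alpha(h)}{u_\alpha\cdot\xi}\qquad(\operatorname{tr}h=0).\tag{12}$$

The $u_\alpha=(1,-v_\alpha)$ are distinct, the $W_\alpha$ are nonzero linear maps, and $|v_\alpha|\le1/\tau$.

The poles of $R$ do not depend on $\tau$. Letting $\tau\to1$ shows that every $u_\alpha$ is causal.

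### 3.2 Covariance makes each stream a dust

If $\xi\cdot w=0$, then $\xi\odot w$ is traceless. For such pairs, (5) and (12) give

$$\sum_\alpha\frac{W_\alpha(\xi\odot w)}{u_\alpha\cdot\xi}=w(X).\tag{13}$$

Let $\xi$ approach a generic point of the hyperplane $\Pi_\alpha=\{\xi:u_\alpha\cdot\xi=0\}$, keeping $\xi\cdot w=0$. The right side stays bounded. So $W_\alpha(\xi\odot w)=0$ whenever $\xi\in\Pi_\alpha$ and $\xi\cdot w=0$, the non-generic cases following by continuity.

Write one component of $W_\alpha$ as $h\mapsto b^{ab}h_{ab}$, with $b$ symmetric. The last statement says that every element of $\Pi_\alpha$ is an eigenvector of $b$ relative to $g$. They therefore share one eigenvalue $\beta$.

The symmetric tensor $b-\beta g^{-1}$ annihilates $\Pi_\alpha$, so it is a multiple of $u_\alpha\otimes u_\alpha$. Thus $W_\alpha(h)=h(u_\alpha,u_\alpha)z_\alpha$ for traceless $h$, with $z_\alpha\ne0$.

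Equation (13) now reads $\sum_\alpha(u_\alpha\cdot w)z_\alpha=w(X)$, and by linearity this holds for all $w$. So the two sides of (6) agree on every $\xi\odot w$ as well as on traceless tensors. Together these span all symmetric tensors. This proves (6).

### 3.3 Proof of Theorem 1

The fluid is not of dust type, so (10) fails for some $\tau$. The quantity $\max_l|T(l,l)|$, over null $l$ with $l^0=1$, is a norm on traceless tensors. After scaling and a possible change of sign, there is a polynomial short-wave stress tensor $Q$ with

$$\sup_D|Q|<\varepsilon,\qquad Q(l,l)<-M\ \text{ at }(\tau,0).$$

Decompose $Q=\sum_jQ_j$ by weight, and let $T_j$ be the test solutions given by Lemma 1. The test solution $T_\delta=\sum_j\delta^{-j}T_j$ satisfies

$$T_\delta(\delta x)=Q(x)+O(\delta)$$

on bounded sets. The rescaled metric also tends to the Minkowski metric. For small $\delta$, the disc $\delta D$ and the point $q=(\tau\delta,0)$ therefore have the required properties. ∎

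## 4 Fluids of Dust Type

### 4.1 The boundary of a preserved condition

Let $V$ be the vector space of values $T(p)$ of test solutions. Suppose that (6) holds.

In (9), take $k$ generic and let $\Gamma$ be a small circle about the zero of $u_\alpha\cdot\xi$. This gives the short-wave solution $e^{i\eta\cdot x}u_\alpha\otimes u_\alpha$ for generic $\eta\in\Pi_\alpha$. Apply Lemma 1 to its parts of weight 0 and 1, and use linearity. It follows that $u_\alpha\otimes u_\alpha\in V$, and that for every $\eta\in\Pi_\alpha$ there is a test solution

$$T=(\eta\cdot x)\,u_\alpha\otimes u_\alpha+O(|x|^2).\tag{14}$$

**Lemma 2.** *Let the fluid be of dust type at $p$. Suppose an energy condition holds strictly at $p$ for a test solution $E$, and is not lost to the future at $p$. Then there is a family of linear functionals $\ell$ on the symmetric tensors at $p$ such that:*

1. *each $\ell$ is positive on every tensor obeying the condition strictly;*
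2. *a tensor $T\in V$ obeys the condition if and only if $\ell(T)\ge0$ for all $\ell$;*
3. *for each $\alpha$, some $\ell$ is positive on $u_\alpha\otimes u_\alpha$;*
4. *each $\ell$ is nonzero on at most one of the $u_\alpha\otimes u_\alpha$.*

*Proof.* For $x$ near $p$ set

$$\varphi(x,T)=\max\{s:f(x,T-sE(x))\ge0\}.$$

Concavity and homogeneity give $f(x,T+sE)\ge f(x,T)+sf(x,E)$ for $s\ge0$. Since $f(x,E)>0$, the function $\varphi$ is locally Lipschitz and has the same sign as $f$. It is concave and positively homogeneous in $T$, and $\varphi(x,T+sE(x))=\varphi(x,T)+s$.

The restriction $\varphi_0$ of $\varphi(p,\cdot)$ to $V$ is differentiable on a dense set. Take its derivatives at all such points. Extend each by Hahn–Banach to a linear functional $\ell\ge\varphi(p,\cdot)$ on all symmetric tensors.

This gives 1). On $V$ we have $\varphi_0=\inf\ell$, which gives 2). The tensor $-u_\alpha\otimes u_\alpha$ violates the null energy condition, so 3) follows from 2).

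Suppose 4) fails, with $\ell$ nonzero on both $u_1\otimes u_1$ and $u_2\otimes u_2$. Let $\ell$ be the derivative of $\varphi_0$ at $T_*$. Subtracting a multiple of $E(p)$, we may assume $\varphi_0(T_*)=0$. Let $T_*(x)$ be a test solution with this value at $p$.

The hyperplanes $\Pi_1$ and $\Pi_2$ together span all covectors. By (14) there is thus a test solution $T'=Z(x)+O(|x|^2)$, where $Z$ is linear, takes values in $V$, and satisfies $\ell(Z(x))=-t$.

For any $L>0$, differentiability gives $\varphi_0(T_*+LZ(x))=-Lt+o(|x|)$. The Lipschitz property then gives

$$\big|\varphi(x,T_*(x)+LT'(x))+Lt\big|\le C|x|\qquad\text{for }|x|\le\delta_0(L),$$

with $C>0$ independent of $L$.

Fix $L>5C$ and take $\delta$ small. The test solution $T_*+LT'+2C\delta E$ has $\varphi\ge C\delta$ on $\delta D$. At $(\delta/2,0)$ it has $\varphi\le(5C-L)\delta/2<0$. So the condition is lost to the future, a contradiction. ∎

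### 4.2 The standard conditions

**Theorem 2.** *Suppose a standard energy condition holds strictly at a regular point $p$ for some test solution. Then it is lost to the future at $p$, unless the fluid is of dust type there with*

- *(a) a single stream, or*
- *(b) two null streams, or*
- *(c) three null streams, this case arising only for the dominant condition.*

*In particular, for $m=4$ there is no exception. For $m=3$ there is none for the null, weak and strong conditions.*

*Proof.* If the fluid is not of dust type, add the solution of Theorem 1 to the strict solution.

Otherwise, assume that the condition is not lost to the future and that $J\ge2$. Fix $\alpha$. By parts 3) and 4) of Lemma 2, some $\ell$ vanishes on

$$T_{(\alpha)}=\sum_{\beta\ne\alpha}u_\beta\otimes u_\beta .$$

By part 1), $T_{(\alpha)}$ does not obey the condition strictly.

Two nonzero causal vectors are orthogonal only if they are null and parallel. For the strong condition, note also that for causal $u$ and $v$,

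$$(u\cdot v)^2-\tfrac12(u\cdot u)(v\cdot v)\ge\tfrac12(u\cdot v)^2 .$$

So a sum of pairwise non-parallel causal dust tensors obeys all four conditions strictly if it has a timelike term or at least three terms. With two terms it obeys the null, weak and strong conditions strictly.

Since $\alpha$ was arbitrary, all the streams are null. Moreover $J\le3$ for the dominant condition, and $J\le2$ for the others. The last assertions follow from (7). ∎

Each of (a), (b) and (c) occurs with the condition preserved (Appendix A.4). The bounds on $m$ are therefore sharp.

## 5 Inclusion of Back-Reaction

Call the coordinate conditions *quasilinear of order at most one* if each is either algebraic or of the form

$$F^I=a^{I\,ab}_K\nabla_a\nabla_bX^K+b^I,$$

where $a$ and $b$ depend analytically on $g$, $X$ and $dX$. This includes Gaussian coordinates, harmonic and generalized harmonic coordinates, and constant mean curvature slicing.

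**Theorem 3.** *Let the conditions be quasilinear of order at most one, and fix any $\Lambda$. Suppose a standard energy condition holds strictly for a test solution at a regular point of some background, and that none of the exceptions in Theorem 2 applies there. Then there is an analytic solution of*

$$\mathrm{Ein}(g)+\Lambda g=8\pi T,\qquad F=0,\qquad\mathcal B^*\lambda=0\tag{15}$$

*that obeys the condition strictly on a spacelike disc and violates it inside the disc's future domain of dependence. If the fluid is not of dust type, the violation can be taken to be a violation of the null energy condition.*

*Proof.* The following derivative counts are used throughout. The tensor $T$ involves at most one derivative of $g$, two of $X$, and $r_I$ of $\lambda_I$. The expression $\mathcal B^*\lambda$ involves at most two derivatives of $g$, three of $X$, and $r_I+1$ of $\lambda_I$.

**Step 1: the equation for $X$.** Keep the background values of $X$ on $t=0$. The rows of $B(dt)$ are independent. So the algebraic conditions can be solved on $t=0$ for an equal number of components of $\partial_tX$, with the other components kept fixed.

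The $m$ equations $\partial_t^{1-r_I}F^I=0$ then determine $\partial_t^2X$ on $t=0$. These data are analytic functions of $y$ and of the 1-jet of the metric. With them, $F=0$ is equivalent to

$$\partial_t^{2-r_I}F^I=0,\tag{16}$$

and (16) can be solved for $\partial_t^3X$.

**Step 2: passage to a vacuum background.** Let $\hat g$ be the constant curvature solution with cosmological constant $\Lambda$. In normal coordinates it has the same 1-jet at $p$ as $g$. Step 1 and CK give a background $(\hat g,\hat X)$ in which $\hat X$ has the same 2-jet at $p$ as $X$.

The symbols at $p$ are unchanged. So is $V$, because the $r_I$-jet of $\lambda_I$ at $p$ can be prescribed freely. Theorems 1 and 2 thus apply on this background.

Let $\lambda(c)$ run linearly over a finite-dimensional space of test solutions on it. Steps 3 and 4 solve (15) with $8\pi$ replaced by a small parameter $\kappa$. Use Gaussian coordinates $g=-dt^2+\gamma$ based on the initial hypersurface, with $\hat\gamma_{ij}(p)=\delta_{ij}$.

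**Step 3: the constraints.** Give $\lambda$ the Cauchy data of $\lambda(c)$, and give $X$ those of Step 1. For the metric and extrinsic curvature take

$$\gamma=e^{2\psi}\hat\gamma,\qquad\chi=\hat\chi+\zeta,$$

where the only independent nonzero components of the symmetric tensor $\zeta$ are $\zeta_{22},\zeta_{12},\zeta_{13}$. On $t=0$, the source $T$ is an analytic function of $y,c,\psi,\partial_i\psi$ and $\zeta$.

The Hamiltonian constraint can be solved for $\partial_1^2\psi$. At $p$, the only $y^1$-derivatives of $\zeta$ in the three momentum constraints are $-\partial_1\zeta_{22}$, $\partial_1\zeta_{12}$ and $\partial_1\zeta_{13}$, respectively.

The constraints are therefore a CK system in $y^1$. Solve it with zero data on $y^1=0$. At $\kappa=0$ the solution is $\psi=\zeta=0$.

**Step 4: the evolution.** Solve the spatial components of the trace-reversed Einstein equation for $\partial_t^2\gamma$. Substitute this into (16) and solve for $\partial_t^3X$. Substitute both into $\mathcal B^*\lambda=0$ and solve for $\partial_t^{r_I+1}\lambda_I$.

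By the derivative counts, the result is a CK system. Its solution is analytic in $(x,\kappa,c)$ near $(p,0,0)$, and equals $(\hat g,\hat X,\lambda(c))$ at $\kappa=0$.

Step 1 gives $F=0$, so $T$ is conserved by (4). Put $\mathcal E=\mathrm{Ein}(g)+\Lambda g-\kappa T$. The evolution equations give $\mathcal E_{ij}=\gamma_{ij}\mathcal E_{00}$. Then $\nabla^a\mathcal E_{ab}=0$ is a homogeneous linear CK system for $\mathcal E_{0b}$, with zero data by Step 3. Hence $\mathcal E=0$.

**Step 5: persistence of the loss.** The proofs of Theorem 1 and Lemma 2 use one fixed finite-dimensional space of test solutions for all small discs. Choose a disc whose domain of dependence lies where Step 4 applies. By homogeneity of $f$, the corresponding $c$ may be taken small.

The strict inequalities and the causal position of $q$ persist for small $\kappa>0$. Replacing $\lambda$ by $\kappa\lambda/8\pi$ gives (15). ∎

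## 6 Stronger Energy Conditions

Theorem 2 leaves one way out: impose a stronger condition which does propagate. This section finds all such possibilities for four algebraic coordinate conditions.

### 6.1 Classification

Use the $X^K$ as coordinates $x$. The conditions become $F^I(x,G)=0$, where $G$ is the inverse metric in these coordinates.

Near a regular point, $\partial F/\partial G$ has rank four by (5). The conditions thus define a manifold $\mathcal G$ with six-dimensional fibres $\mathcal G_x$, and every analytic section of $\mathcal G$ is a background. The possible stress tensors $T_{KL}=-\lambda_I\,\partial F^I/\partial G^{KL}$ form the four-dimensional conormal space of $\mathcal G_x$.

Now allow any locally Lipschitz $f(x,G,T)$ with the properties of Sec 2.4.

**Theorem 4.** *Suppose such a condition can be satisfied strictly at a regular point of $\mathcal G$. Near that point the following are equivalent.*

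*(i) No analytic solution of (15) loses the condition, in either direction of time.*

*(ii) There are coordinates $Y^\alpha(X)$, $\alpha=1,\dots,4$, and functions $\mu_\alpha\ge0$ of one variable, such that $F=0$ is equivalent to*

$$g^{ab}\partial_aY^\alpha\partial_bY^\alpha=-\mu_\alpha(Y^\alpha)\qquad\text{(no sum)}.\tag{17}$$

*The stress tensor is then $T=\sum_\alpha\rho_\alpha\,dY^\alpha\otimes dY^\alpha$, and the energy condition is exactly $\rho_\alpha\ge0$ for all $\alpha$.*

*Proof.* Assume (i). Each loss found below depends only on the 1-jet of $G$ at a point, and uses finitely many test solutions. By Steps 2 to 5 of Sec 5, it would give a loss for (15). So it suffices to argue with test solutions.

**The fluid has four streams.** By Theorem 1 it is of dust type at every nearby point of $\mathcal G$. Since $\det B$ has degree four, (7) gives $J=4$, and the $u_\alpha$ are a basis.

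The $u_\alpha\cdot\xi$ are simple factors of $\det B$, so the $u_\alpha$ may be chosen analytic in $(x,G)$. The four tensors $u_\alpha\otimes u_\alpha$ lie in $V$ and are independent. Therefore

$$T=\sum_\alpha\rho_\alpha\,u_\alpha\otimes u_\alpha .$$

**The condition is $\rho_\alpha\ge0$.** By Lemma 2, each $\ell$ restricts on $V$ to a nonzero multiple of a single $\rho_\alpha$, and a positive multiple of each $\rho_\alpha$ occurs. No negative multiple can also occur, because every $\ell$ is positive on $E(p)$. Part 2) of the lemma gives the claim.

**Each stream is geodesic.** On any background write $\nabla_{u_\alpha}u_\alpha=\sum_\beta c_\alpha^\beta u_\beta$. Conservation of $T$ reads

$$\operatorname{div}(\rho_\beta u_\beta)+\sum_\alpha\rho_\alpha c_\alpha^\beta=0 .\tag{18}$$

Suppose $c_\alpha^\beta(p)\ne0$ for some $\beta\ne\alpha$. Take data $\rho_\alpha=1$ on $t=0$, with the other densities zero. Then $\partial_t\rho_\beta(p)\ne0$, so $\rho_\beta$ becomes negative on one side of $t=0$. Adding a small multiple of $E$ shows that the condition is lost.

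Thus $\nabla_{u_\alpha}u_\alpha$ is parallel to $u_\alpha$ on every background.

**The covectors do not depend on the metric.** Fix $\alpha$, write $u=u_\alpha$, and let $\theta(x,G)$ be $u$ with its index lowered. Normalize one component of $\theta$ to equal 1. Along a section $G(x)$,

$$(\nabla_u\theta)_L=u^K\partial_K\big[\theta_L(x,G(x))\big]+\tfrac12\theta_K\theta_M\,\partial_LG^{KM}.$$

We may change $\partial_LG$ at a point by $\eta_LH$, for any covector $\eta$ and any $H$ tangent to $\mathcal G_x$. The last term is unchanged, since $\theta\otimes\theta$ is conormal to $\mathcal G_x$. The first term changes by $(u\cdot\eta)D_H\theta$, where $D_H$ is the derivative with respect to $G$ along $H$.

Hence $D_H\theta$ is parallel to $\theta$, and it vanishes by the normalization. So $\theta^\alpha=\theta^\alpha(x)$.

Conormality now says that $G(\theta^\alpha,\theta^\alpha)$ is constant on $\mathcal G_x$. Call this constant $-\mu_\alpha(x)$. It is non-positive because $u_\alpha$ is causal. By dimension, these four equations define $\mathcal G$ locally.

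**The covectors are gradients.** Again dropping $\alpha$, we have

$$\nabla_u\theta=\iota_ud\theta-\tfrac12d\mu .\tag{19}$$

The entries $G(\theta^\alpha,\theta^\beta)$ with $\beta\ne\alpha$ vary freely on $\mathcal G_x$. So $u$ ranges over an open subset of the affine hyperplane $\theta(u)=-\mu$.

For all these $u$, the right side of (19) is parallel to $\theta$. Taking differences shows that $d\theta$ vanishes on $\ker\theta\times\ker\theta$, which means $\theta\wedge d\theta=0$.

By Frobenius' theorem, rescale $\theta$ so that $\theta=dY$. Equation (19) then makes $d\mu$ parallel to $dY$, so $\mu=\mu(Y)$. This proves (ii).

**The converse.** Assume (ii). Then (18) and (19) give

$$\operatorname{div}(\rho_\alpha\nabla Y^\alpha)=\tfrac12\mu_\alpha'\,\rho_\alpha .$$

This is a homogeneous linear ordinary differential equation along each of the causal integral curves of $\nabla Y^\alpha$. So the sign of $\rho_\alpha$ is preserved throughout any domain of dependence. ∎

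The condition in (ii) is admissible in the sense of Sec 2.4. Take $f$ to be the minimum of the dominant-energy function and the four components $T(\partial/\partial Y^\alpha,\partial/\partial Y^\alpha)$.

### 6.2 Canonical form of the surviving fluids

For $\mu_\alpha=1$, (17) describes four irrotational dusts, each carrying its own clock. For $\mu_\alpha=0$, it is the defining property of the GPS or emission coordinates of Rovelli and of Coll and Pozo [16]. These ingredients are known. What Theorem 4 adds is that no other algebraic choice works.

Let each $Y^\alpha$ increase to the future, and put

$$n^\alpha=\big(\mu_\alpha+\gamma^{ij}\partial_iY^\alpha\partial_jY^\alpha\big)^{1/2}.$$

The momenta are $P_\alpha=\sqrt\gamma\,\rho_\alpha n^\alpha$. With $\mathcal H^G$ and $\mathcal H^G_i$ the gravitational terms, the constraints are

$$\mathcal H=\sum_\alpha P_\alpha n^\alpha+\mathcal H^G,\qquad\mathcal H_i=\sum_\alpha P_\alpha\partial_iY^\alpha+\mathcal H_i^G .$$

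The matrix $(n^\alpha,\partial_iY^\alpha)$ is the Jacobian of $Y$, so it is invertible. Linear algebra therefore gives the form (1) for all four momenta.

The energy condition is $P_\alpha\ge0$, and it implies all four standard conditions. Its bracket with the constraints is

$$\Big\{P_\alpha,\int(N\mathcal H+N^i\mathcal H_i)\Big\}=\partial_i\Big[\Big(N^i+\frac{N\gamma^{ij}\partial_jY^\alpha}{n^\alpha}\Big)P_\alpha\Big]-\frac{N\mu_\alpha'}{2n^\alpha}P_\alpha .$$

This is a homogeneous transport equation for $P_\alpha$ alone. Positivity is thus preserved for every lapse and shift.

## 7 Conclusion and Discussion

### 7.1 Summary

The conflict recorded in Problem 2.6-2 of [1] is not special to the Gaussian and harmonic gauges. No regular reference fluid supplying four embedding variables preserves a standard energy condition that it can satisfy strictly.

There are two separate reasons. Outside dust type, the evolution amplifies small stresses without bound. Within dust type, four streams are too many: one density can be negative while the sum obeys the condition, and the other streams can then carry away the excess.

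By Proposition 1, the same holds for four-field matter with a first-order, nonderivatively coupled super-Hamiltonian $P_Kn^K$. So the nonlinearity in the momenta of Brown–Kuchař dust [6] cannot be removed in favour of this form while keeping a standard energy condition.

If the energy condition may be strengthened, the algebraic case has exactly one family of solutions, namely (17).

### 7.2 Remaining problems

**Problem 7-1.** For conditions beyond the class of Sec 5, I have proved the loss only for test fluids. The coupled equations may then contain higher derivatives of the metric. Theorem 4 classifies only algebraic conditions.

**Problem 7-2.** Theories with fewer conditions than fields, such as parametrized unimodular gravity, lie outside the Postulate.

**Problem 7-3.** Solutions of (17) can develop caustics, so these fluids do not resolve the Global Problem of Time.

**Problem 7-4.** All the results are classical. Kuchař and Torre [3] also object that the geometry operator does not commute with the energy conditions, even for a single dust. Theorem 4 does not remove that objection.

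## Appendix A: Examples

By Sec 2.2, dust type requires $\det B$ to have at least $m$ non-proportional real linear factors. This is often enough to decide the matter. Below, $u=\nabla X^0$.

**A.1 Gaussian coordinates.** The conditions are $G^{00}=-1$ and $G^{0i}=0$, and $\det B\propto(u\cdot\xi)^4$. There is only one distinct factor, so Theorem 1 applies. In flat spacetime the growth is explicit:

$$T^{00}=1-\varepsilon kt\cos ky^1,\qquad T^{01}=\varepsilon\sin ky^1,$$

with the other independent components zero. The data are within $\varepsilon$ of uniform dust. The energy density turns negative after a time $1/(\varepsilon k)$, which is arbitrarily short for large $k$.

**A.2 Harmonic coordinates.** For $\Box X^K=0$, one has $\det B=(g^{ab}\xi_a\xi_b)^m$. This has no linear factor. Theorem 1 applies for every $m$, including harmonic time alone.

**A.3 Constant mean curvature slicing.** For $m=1$, $B$ is proportional to the squared norm of the part of $\xi$ tangent to the slices. This has no real linear factor. Adding the three conditions $G^{0i}=0$ multiplies $\det B$ by a multiple of $(u\cdot\xi)^3$. Theorem 1 applies in both cases.

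**A.4 The exceptions.** Impose $m\le3$ of the equations (17). Each density keeps its sign, as in Sec 6.1. It remains to check that the energy condition is equivalent to positivity of the densities.

- For one timelike dust, each standard condition says $\rho\ge0$.
- For two null dusts, $T(u_2,u_2)=\rho_1(u_1\cdot u_2)^2$, and likewise with the indices exchanged. Each standard condition therefore says $\rho_1,\rho_2\ge0$.
- For three null dusts, $T(u_2,u_3)=\rho_1(u_1\cdot u_2)(u_1\cdot u_3)$, and cyclically. The dominant condition therefore says $\rho_1,\rho_2,\rho_3\ge0$.

These realize cases (a), (b) and (c) of Theorem 2.

## References

[1] E. Anderson, *The Problem of Time in Quantum Gravity*, arXiv:1009.2157.

[2] K.V. Kuchař, in *Proceedings of the 4th Canadian Conference on General Relativity and Relativistic Astrophysics* (World Scientific, Singapore 1992); C.J. Isham, gr-qc/9210011.

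[3] K.V. Kuchař and C.G. Torre, Phys. Rev. **D43** 419 (1991).

[4] K.V. Kuchař and C.G. Torre, Phys. Rev. **D44** 3116 (1991).

[5] K.V. Kuchař, Phys. Rev. **D45** 4443 (1992).

[6] J.D. Brown and K.V. Kuchař, Phys. Rev. **D51** 5600 (1995), gr-qc/9409001.

[7] J. Bičák and K.V. Kuchař, Phys. Rev. **D56** 4878 (1997), gr-qc/9704053.

[8] Z. Horváth, Z. Kovács and L.Á. Gergely, Phys. Rev. **D74** 084034 (2006), gr-qc/0605116.

[9] K. Giesel and T. Thiemann, arXiv:1206.3807.

[10] G. Maniccia and G. Montani, arXiv:2112.13216.

[11] R. Casadio, L. Chataignier, A.Yu. Kamenshchik, F.G. Pedro, A. Tronconi and G. Venturi, arXiv:2402.12437.

[12] L. Del Grosso, D.E. Kaplan, T. Melia, V. Poulin, S. Rajendran and T.L. Smith, arXiv:2405.06374.

[13] P. Brenner, Math. Scand. **19** 27 (1966); Ark. Mat. **11** 75 (1973); O. Guès and J. Rauch, *Hyperbolic $L^p$ multipliers are translations*, Commun. Partial Diff. Eq. **31** 431 (2006).

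[14] K. de Leeuw and H. Mirkil, Illinois J. Math. **8** 112 (1964).

[15] K.N. Chueh, C.C. Conley and J.A. Smoller, Indiana Univ. Math. J. **26** 373 (1977).

[16] C. Rovelli, Phys. Rev. **D65** 044017 (2002), gr-qc/0110003; B. Coll and J.M. Pozo, gr-qc/0606044.
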